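\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ov}{\overline}
\newcommand{\df}{\mathsf d}
\newcommand{\En}{\mathbf E}
\newcommand{\App}{\underline{\bf App}}
\newcommand{\vdim}{\operatorname{vdim}}

\title[Integral Hamiltonian Floer theory]{Integral Hamiltonian Floer Theory: A Short Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short construction of the Hamiltonian Floer complex with integer coefficients on any compact symplectic manifold, with its continuation maps and the Piunikhin--Salamon--Schwarz (PSS) isomorphism. These results are due to Bai--Xu.

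Our Kuranishi charts are open subsets of vector bundles over spaces of rational curves in projective space, and their Kuranishi sections are only continuous. The counts use Fukaya--Ono's polynomial perturbations, with transversality replaced by the avoidance of one closed set. The proof needs no Whitney stratifications, smoothing theory, compact Lie groups, collars or pearly complex.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Floer's complex \cite{Flo89} is generated by the periodic orbits of a Hamiltonian, and its differential counts cylinders between them. On a semipositive manifold the counts are integers \cite{HS95,Ono95}. In general, multiply covered spheres obstruct transversality and have automorphisms, and the virtual methods of \cite{FO99,LT98,Par16} give rational counts.

Bai--Xu \cite{BX22b} and Rezchikov \cite{Rez22} built enough of an integral theory to prove the Arnold conjecture over $\mb Z$. In \cite{BX26}, Bai--Xu showed that the integral complex is well defined up to homotopy and computed its homology. Their proof combines the transversality theorem of \cite{BX22a} with a compatible system of smooth global Kuranishi charts. The purpose of this paper is to prove these results by a shorter route which uses neither.

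\subsection{Main results on Floer complexes}

\subsubsection{Floer complexes and Floer homology}

Let $(X,\omega)$ be a compact symplectic manifold of dimension $2n$. Put
\[
\Pi=\frac{\pi_2(X)}{\ker\omega\cap\ker c_1},\qquad
\Lambda=\Big\{\sum_i a_iT^{A_i}\ \Big|\ a_i\in\mb Z,\ A_i\in\Pi,\ \omega(A_i)\to+\infty\Big\}.
\]
For a nondegenerate $1$-periodic Hamiltonian $H$, a capped contractible orbit $p=(x,\tilde x)$ has action $\mc A_H(p)=-\int\tilde x^*\omega-\int H_t(x(t))\,dt$ and Conley--Zehnder index $\mu(p)$. The graded $\Lambda$-module $CF_*(H)$ consists of the integral series $\sum a_ip_i$ with $\mc A_H(p_i)\to-\infty$. It is free of finite rank.

\begin{thma}[Floer chain complex]\label{thmA}
Let $H$ be nondegenerate and let $J$ be a $1$-periodic family of compatible almost complex structures. A choice $\Xi$ determines a $\Lambda$-linear differential of degree $-1$ on $CF_*(H)$ which strictly lowers the action. The chain homotopy type of the resulting complex $CF_*(H,J,\Xi)$ is independent of $\Xi$.
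\end{thma}

\begin{thma}[Continuation maps]\label{thmB}
For two such triples, a further choice $\Theta$ determines a $\Lambda$-linear chain homotopy equivalence
\[
\Phi^{12}(\Theta):CF_*(H_1,J_1,\Xi_1)\to CF_*(H_2,J_2,\Xi_2).
\]
\begin{enumerate}
\item Its homotopy class is independent of $\Theta$.
\item It is homotopic to the identity if the two triples coincide.
\item $\Phi^{23}\circ\Phi^{12}$ is homotopic to $\Phi^{13}$.
\item For suitable $\Theta$ it raises the action by at most $\int_{S^1}\max_X(H_{1,t}-H_{2,t})\,dt$.
\end{enumerate}
\end{thma}

\subsubsection{PSS map and isomorphism}

As in \cite{BX26}, Morse--Smale pairs are assumed to be standard near the critical points.

\begin{thma}[PSS isomorphism]\label{thmC}
For a Morse--Smale pair $(f,g)$ on $X$ there is a $\Lambda$-linear chain map of degree $-n$
\[
\Phi^{\rm PSS}:CM_*(f,g)\otimes\Lambda\to CF_*(H,J,\Xi).
\]
Up to homotopy it is independent of choices and commutes with continuation maps. It is a chain homotopy equivalence.
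\end{thma}

\begin{rem}
These statements are Theorems A, B and F of \cite{BX26}, the PSS half of Theorem E, and Theorem K. A homotopy inverse of $\Phi^{\rm PSS}$ has the properties which Theorem E requires of the SSP map. The pair-of-pants product, Poincar\'e duality and the equivariant theory of \cite{BX26} are not treated here. We also do not compare our matrix coefficients with those of \cite{BX26}.
\end{rem}

\subsection{The virtual construction}

From analysis we quote compactness, gluing and orientations, as they are used in the rational theory (Subsection \ref{sub:analysis}). The integral part of the argument is proved in full. It differs from \cite{BX26} in four ways.

\begin{enumerate}
\item \emph{The charts are smooth from the start.} A stable trajectory is recorded by a holomorphic map from its domain to $\mb P^N$ and by finitely many integrals. These data embed the moduli space in an explicit orbifold, and the chart is a neighborhood of the image. All the analysis goes into the Kuranishi section, which only has to be continuous. There is no group to divide by and nothing to smooth.

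\item \emph{The faces are products.} We take the maps to $\mb P^N$ modulo translations of an affine chart. A broken curve is then exactly a pair of curves. This removes the group enlargements, lateral lines, rigidifications and collars.

\item \emph{No stratification is needed.} To a section $S$ we attach a closed set $Z(S)$ of essential zeros. In virtual dimension at most one we ask that $Z(S)$ contain no point with isotropy, and in higher dimensions we ask nothing. This condition is open, and is achieved by a dimension count.

\item \emph{The PSS map is triangular.} For a small autonomous Hamiltonian this follows from an energy estimate, so no pearly complex is needed.
\end{enumerate}

The price is that we work with germs of charts and with sequences of small perturbations. The differential is a limit of conjugates of the resulting count matrices (Section \ref{sec:alg}).

\subsubsection{Other regularization schemes}

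Counting the free zeros of a normally polynomial section is the idea of Fukaya--Ono \cite{FO97}. It was developed by Parker \cite{Prk13}, who used finite generation of the module of such sections, and made rigorous in \cite{BX22a}. The set $K$ in Lemma \ref{lem:K} is the closure of the free part of Fukaya--Ono's universal zero set.

Global finite-dimensional reductions go back to Siebert \cite{Sie96}. Stabilizing domains by maps to projective space is due to Abouzaid--McLean--Smith \cite{AMS21}; see also \cite{AMS23,HS22}. Our weights are a form of Rezchikov's integral action \cite{Rez22}. We compare two weights by using both at once, as in the double framings of \cite{AMS21,BX26}.

The complex structure on the Floer index bundle, up to corrections from the ends, is due to Abouzaid--Blumberg \cite{AB21}. We obtain it by the rotation familiar from excision for the index. Simplices of Floer data follow \cite{Par16}, and the limit over energy cutoffs follows \cite{FOOO20}. Triangularity is used for the pearly complex in \cite{BX26}.

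\subsection{Structure of the paper}

Part 1 contains the counting scheme and the algebra. Part 2 introduces the moduli spaces, states the main technical result (Theorem \ref{thmD}), and deduces Theorems \ref{thmA}--\ref{thmC}. Part 3 constructs the charts and proves Theorem \ref{thmD}.

\part{FORMAL NOTIONS}

\section{Tame Orbifolds and Integral Euler Numbers}\label{sec:count}

Orbifolds are effective and may have corners. Sections and trivializations are equivariant in each chart. A point is {\bf free} if its isotropy group is trivial.

\subsection{Admissible sections}

A {\bf model} is an invariant open subset of $R\times V$, where $R=\mb R^a\times[0,\infty)^b$ and a finite group $\Gamma$ acts trivially on $R$ and complex linearly on $V=\mb C^m$. We write $v(x)$ for the $V$-component of $x$.

\begin{lemma}[Interpolation]\label{lem:interp}
Let $O$ be a neighborhood of an orbit $\Gamma v_0\subset V$. For $v$ near this orbit there are linear maps $I_v$, from bounded holomorphic functions on $O$ to polynomials of degree at most $m|\Gamma|$, with the following properties: $I_v$ is norm-continuous in $v$, $I_{\gamma v}=I_v$, and $I_vh=h$ on $\Gamma v$.
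\end{lemma}

\begin{proof}
Let $z_j$ be the coordinates and put $q_j(\zeta)=\prod_\gamma(\zeta-z_j(\gamma v))$. Let $G_j\subset\mb C$ be a union of small disjoint discs around the numbers $z_j(\gamma v_0)$. Keep $h$ on the components of $\prod G_j$ which meet $\Gamma v_0$, and set $h=0$ on the others. Define
\[
I_vh(z)=\frac1{(2\pi i)^m}\int_{\partial G_1\times\dots\times\partial G_m}h(\zeta)\prod_j\frac{q_j(\zeta_j)-q_j(z_j)}{(\zeta_j-z_j)\,q_j(\zeta_j)}\,d\zeta .
\]
For $z\in\Gamma v$ all $q_j(z_j)$ vanish, and this is Cauchy's formula.
\end{proof}

\begin{defn}
A function on a model is {\bf admissible} if near each point $x_0$ it has the form $x\mapsto h_x(v(x))$. Here $h_x$ is a continuous family of holomorphic functions near $v(x_0)$, with $h_{\gamma x}=h_x$ for $\gamma$ in the stabilizer of $x_0$.

An orbifold is {\bf tame} if it has an atlas of models whose coordinate changes preserve admissible functions. A {\bf tame bundle} on it is a sum $E=E_0\oplus E_1$, where $E_0$ is a real bundle on which the isotropy groups act trivially, and $E_1$ is a complex bundle with an atlas of trivializations whose transition matrices are admissible. A continuous section is admissible if its $E_1$-components are.
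\end{defn}

Admissible functions form a ring which is closed under composition with holomorphic functions and contains all invariant continuous functions. In particular admissible sections can be patched by partitions of unity.

Suppose $E$ is trivialized over a model, with fiber $W=W_0\oplus W_1$. Let $\mc P$ be the sum of $W_0$ and the space of equivariant polynomial maps $V\to W_1$ of degree at most $m|\Gamma|$. By Lemma \ref{lem:interp}, averaging over $\Gamma$, and a partition of unity, the admissible sections over the model are exactly those of the form
\begin{equation}\label{eq:adm}
S(x)=P_x(v(x)),\qquad\text{with $x\mapsto P_x\in\mc P$ continuous and invariant.}
\end{equation}

\subsection{Essential zeros}

\begin{defn}
A point $x$ is an {\bf essential zero} of a continuous section $S$ if there are free points $x_j\to x$ and elements $Q_j\to0$ of $\mc P$ with $S(x_j)=Q_j(v(x_j))$. Let $Z(S)$ be the set of essential zeros.
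\end{defn}

By \eqref{eq:adm}, the elements of $\mc P$ for one chart are continuous linear combinations of those for another. Hence the definition is independent of the chart. The set $Z(S)$ is closed, lies in $S^{-1}(0)$, and contains every free zero.

\begin{lemma}\label{lem:K}
Let $K\subset V\times\mc P$ be the closure of $K^\circ=\{(v,P)\mid v\text{ free},\ P(v)=0\}$.
\begin{enumerate}
\item For $S$ as in \eqref{eq:adm}, $x\in Z(S)$ if and only if $(v(x),P_x)\in K$. In particular, on each face $F$ we have $Z(S)\cap F=Z(S|_F)$.
\item $K^\circ$ is a submanifold of real codimension $\dim_{\mb R}W$. The set $K\setminus K^\circ$ is closed, and is a finite union of submanifolds of real codimension at least $\dim_{\mb R}W+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $x_j,Q_j$ are as in the definition, then $(v(x_j),P_{x_j}-Q_j)\in K^\circ$ converges to $(v(x),P_x)$. Conversely, let $(v_j,P_j)\in K^\circ$ converge to $(v(x),P_x)$. Let $x_j$ have $V$-component $v_j$ and the same $R$-component as $x$, and take $Q_j=P_{x_j}-P_j$.

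(2) The $W_0$-component of $P$ vanishes on $K$, so assume $W_0=0$. At a free point $v$, evaluation $\mc P\to W$ is onto by Lemma \ref{lem:interp}. Thus $K^\circ$ is an algebraic vector bundle over a Zariski open subset of $V$. Its closure is an irreducible complex variety, and the part lying over non-free points is a proper subvariety.
\end{proof}

Put $\vdim=\dim Y-\operatorname{rank}E$ for a tame bundle $E\to Y$, and suppose $TY-E$ is oriented. If $Z(S)$ is compact and consists of free points, then $S$ has a compact zero set on the free locus, which is a topological manifold with boundary. When $\vdim=0$ and $Z(S)$ is interior, evaluating the pulled back Thom class gives the {\bf Euler number} $\#S\in\mb Z$. It is multiplicative under products. When $\vdim=1$ and $Z(S)$ avoids the corners, the Thom class is a cocycle and therefore
\begin{equation}\label{eq:stokes}
\sum_{\text{faces }F}\#(S|_F)=0.
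\end{equation}

\begin{lemma}[Products and stabilizations]\label{lem:stab}\hfill
\begin{enumerate}
\item On $Y_1\times Y_2$ we have $Z(S_1\oplus S_2)\subset Z(S_1)\times Z(S_2)$.
\item Let $\pi:Y'\to Y$ be locally the projection $R\times V\times V'\to R\times V$. Let $\delta$ be a section of a tame complex bundle of rank $\dim_{\mb C} V'$ on $Y'$, locally of the form
\begin{equation}\label{eq:fibadm}
\delta(x,w)=h_x(v(x),w),
\end{equation}
where $h_x$ is a continuous invariant family of equivariant holomorphic maps, parametrized by $x\in Y$. Suppose $\delta$ has exactly one zero in each fiber, and that it is nondegenerate. Put $S'=\pi^*S\oplus\delta$. Then $\pi(Z(S'))\subset Z(S)$, the free zeros of $S'$ and $S$ correspond bijectively, and $\#S'=\#S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A free point of the product is a pair of free points. If $S_1(x_j)=Q_j(v_j,v_j')$ with $Q_j\to0$, then $Q_j(\cdot,v_j')$ is equivariant for the first group and tends to $0$.

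(2) The zero of $\delta$ over $x$ is unique, hence fixed by the isotropy group $\Gamma$ of $x$. This gives the bijection. The Euler numbers agree because $\delta$ has degree $+1$ on each fiber.

Let $(x,w)\in Z(S')$ and center the charts there. There are free points $(x_j,w_j)\to(x,w)$ and equivariant polynomials $Q_j,Q_j'\to0$ such that, with $v_j=v(x_j)$,
\[
S(x_j)=Q_j(v_j,w_j),\qquad h_{x_j}(v_j,w_j)=Q_j'(v_j,w_j).
\]
By the implicit function theorem, for large $j$ the equation $h_{x_j}=Q_j'$ defines, in a fixed neighborhood of the center, the graph of an equivariant holomorphic map $w=\psi_j(v)$. Thus $w_j=\psi_j(v_j)$. Any element of $\Gamma$ fixing $v_j$ therefore fixes $w_j$, so $x_j$ is free. The equivariant holomorphic maps $Q_j(\cdot,\psi_j(\cdot))$ tend to $0$ uniformly. Lemma \ref{lem:interp} replaces them by elements of $\mc P$ which tend to $0$ and take the value $S(x_j)$ at $v_j$. Hence $x\in Z(S)$.
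\end{proof}

The basic example of (2) is the tautological section on the total space of a holomorphic bundle. We call this {\bf stabilization}.

\subsection{Extension and perturbation}

In the next two statements everything is defined near a compact set $\mc N\subset Y$. Data on $\partial Y$ means data on the faces which agree on their intersections.

\begin{lemma}\label{lem:ext}\hfill
\begin{enumerate}
\item Let $S$ be a continuous section of a tame bundle, and let $S_\partial$ be an admissible section over $\partial Y$ with $|S_\partial-S|<\epsilon$. Then $S_\partial$ extends to an admissible $S'$ with $|S'-S|<\epsilon$.
\item On a continuous complex bundle, a tame structure over $\partial Y$ extends to a tame structure near $\mc N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Near a boundary point, let $r_1,\dots,r_b$ be the corner coordinates and let $\mathrm{pr}_I$ set the coordinates $r_i$, $i\in I$, to zero. Then $\sum_{I\ne\emptyset}(-1)^{|I|+1}S_\partial\circ\mathrm{pr}_I$ is an admissible extension. Near an interior point $x_0$, use the constant section $S(x_0)$ in a chart centered at $x_0$. Each local choice is $\epsilon$-close to $S$ on a small neighborhood, and we patch them.

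(2) Cover $\mc N$ by finitely many compact sets, each lying in a chart with a trivialization which is admissible over $\partial Y$. Such trivializations exist, by extending from face to face as in (1). Suppose the tame structure is defined near the union of the first $j-1$ sets. On the overlap, the $j$-th trivialization is a continuous section of a tame bundle of homomorphisms. By (1) and a cutoff, a small change makes it admissible near the compact overlap, without altering it on $\partial Y$. It is still a trivialization. Shrink the domains and add it to the atlas.
\end{proof}

\begin{defn}
A section $S$ is {\bf good} if $Z(S)=\emptyset$ when $\vdim<0$, and $Z(S)$ consists of free points when $\vdim\in\{0,1\}$. There is no condition when $\vdim\ge2$.
\end{defn}

\begin{prop}\label{prop:good}
In Lemma \ref{lem:ext}(1), suppose $Z(S_\partial)\cap\mc N$ satisfies the condition which goodness imposes on $Y$. Then $S'$ can be chosen good on $\mc N$.
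\end{prop}

\begin{proof}
Assume $\vdim\le1$. Put $K^{\rm bad}=K$ if $\vdim<0$, and $K^{\rm bad}=K\setminus K^\circ$ otherwise. Goodness at $x$ means $(v(x),P_x)\notin K^{\rm bad}$. Since $K^{\rm bad}$ is closed, goodness on a compact set survives small changes of the coefficients $P_x$ in any chart.

Take any extension $S'$. By Lemma \ref{lem:K}(1), its bad points in $\mc N$ form a compact subset of the interior. Cover that subset by finitely many compact sets, each inside an interior chart. It suffices to make $S'$ good on one of them by an arbitrarily small change of $P_x$ supported in its chart.

First make $P_x$ smooth near the set, keeping it invariant. Then add a constant $c\in\mc P$, with an invariant cutoff. The constants which fail lie in the image of the smooth map
\[
(r,(v,P))\mapsto P-P_{(r,v)},\qquad r\in R,\ (v,P)\in K^{\rm bad}.
\]
By Lemma \ref{lem:K}(2) the source has dimension at most $\dim\mc P+\vdim$ if $\vdim<0$, and at most $\dim\mc P+\vdim-2$ otherwise. Both are less than $\dim\mc P$, so almost every $c$ works.
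\end{proof}

\section{Algebraic Structures}\label{sec:alg}

We consider finitely generated free graded $\Lambda$-modules filtered by an action, such as $CF_*(H)$. For a linear map $\Phi$, let $\nu(\Phi)$ be the supremum of $\mc A(q)-\mc A(p)$ over its nonzero matrix entries from $p$ to $q$. Spaces of linear maps are complete for this non-Archimedean norm. A sequence $\Phi_k$ is {\bf bounded} if $\sup\nu(\Phi_k)<\infty$, {\bf null} if $\nu(\Phi_k)\to-\infty$, and {\bf unipotent} if $\sup\nu(\Phi_k-\mathrm{Id})<0$.

\begin{defn}
An {\bf approximate complex} is such a module $C$ with maps $\df_k$ of degree $-1$, given up to a null sequence, such that $\sup\nu(\df_k)<0$ and $\df_k^2$ is null. A morphism is represented by a bounded sequence $\Phi_k$ for which $\df_k'\Phi_k-\Phi_k\df_k$ is null. We divide by null sequences and by the sequences $\df_k'h_k+h_k\df_k$ with $h_k$ bounded. This defines a category $\App$. The reindexing $k\mapsto k+1$ is a functor, written $C\mapsto C[1]$.
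\end{defn}

Unipotent morphisms are invertible. We use the following theorem of Usher \cite[Theorem 1.3]{Ush08}. \emph{In a finitely generated free complex over $\Lambda$ whose differential strictly lowers the action, a cycle which is homologous to cycles of arbitrarily negative action is a boundary.}

\begin{lemma}[Passing to the limit]\label{lem:limit}
Let $C$ be an approximate complex with a unipotent morphism $c:C\to C[1]$. A unipotent representative of $c$ determines a differential $\df$ on $C$ with $\nu(\df)<0$, and a unipotent isomorphism from the constant sequence $(C,\df)$ to $(C,\df_k)$.

Let $(C',c')$ be a second such pair, and let $\Phi:C\to C'$ satisfy $c'\circ\Phi=\Phi[1]\circ c$ in $\App$. Then $\Phi$ is represented by a single chain map $(C,\df)\to(C',\df')$, unique up to homotopy. If $\Phi_k$ and the homotopies in this identity have $\nu\le b$, the chain map can be chosen with $\nu\le b$.
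\end{lemma}

\begin{proof}
Put $g_k=c_{k-1}\cdots c_0$. The differences
\[
g_{k+1}^{-1}\df_{k+1}g_{k+1}-g_k^{-1}\df_kg_k=g_{k+1}^{-1}(\df_{k+1}c_k-c_k\df_k)g_k
\]
are null. Hence $g_k^{-1}\df_kg_k$ converges to some $\df$, and $\df^2=0$.

After conjugating by $g_k$ and $g'_k$, the hypothesis on $\Phi$ reads
\[
\Phi_{k+1}-\Phi_k=\df'h_k+h_k\df+\epsilon_k,
\]
with $h_k$ bounded and $\epsilon_k$ null. Put $\Phi_\infty=\Phi_0+\sum_k\epsilon_k$. It differs from $\Phi_k$ by the boundary of the bounded sequence $\sum_{j<k}h_j$ and by a null sequence. So it is a chain map which represents $\Phi$, and it obeys the stated bound. A chain map which vanishes in $\App$ is a limit of null-homotopic maps. It is null-homotopic by Usher's theorem, applied to $\operatorname{Hom}(C,C')$.
\end{proof}

By uniqueness, this passage preserves compositions and identities. Therefore it takes isomorphisms to chain homotopy equivalences.

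\part{MODULI SPACES AND THE MAIN THEOREMS}

\section{Geometric Moduli Spaces}

\subsection{Simplices of Floer data}

A {\bf vertex} is a nondegenerate pair $(H,J)$ with the auxiliary data of Subsection \ref{sub:aux}. An {\bf edge} from vertex $0$ to vertex $1$ is a family of Floer data depending on $s\in\mb R$, equal to those of the vertices for $s\ll0$ and $s\gg0$. It is {\bf constant} if it is independent of $s$. A {\bf triangle} with edges $\sigma_{01},\sigma_{12},\sigma_{02}$ is a family of edges $\sigma_\tau$, $\tau\ge0$. We require that $\sigma_0=\sigma_{02}$, and that for large $\tau$ the edge $\sigma_\tau$ is $\sigma_{01}$ concatenated with the translate of $\sigma_{12}$ by $\tau$. Any three edges which fit together bound a triangle. An edge has one {\bf anchor}, at $s=0$, and a triangle has two, at $s=0$ and $s=\tau$.

Vertex $0$ may instead be a {\bf Morse vertex} $(f,g)$. The edges leaving it are {\bf caps}: for $s\ll0$ we have $H=0$ and $J$ independent of $(s,t)$, and the point $s=-\infty$ is filled in.

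A {\bf domain} for such a simplex $\Delta$ is a nodal genus zero curve with two marked points $z_\pm$. It has a {\bf chain} of components, each identified with $\mb R\times S^1$ up to translation in $s$, and joined at {\bf breaking nodes}. The anchors lie on the chain. The other components form trees of spheres attached to the chain, on which $(s,t)$ is extended as a constant. For a cap the chain begins with a plane, and $z_-$ lies over its origin, possibly on a tree.

A {\bf trajectory} is a stable solution of $\ov\partial u:=(du-X_H\otimes dt)^{0,1}=0$ on a domain, asymptotic to contractible orbits. We write $\En(u)$ for its energy and $D_u$ for the linearized operator. Signs are such that the action decreases along the trajectories of a vertex. Automorphisms of a trajectory act trivially on the chain.

Let $M(p,q)$ be the space of trajectories from $p$ to $q$. Its virtual dimension is $\mu(p)-\mu(q)+\dim\Delta-1$. Its faces are the products given by a breaking node and, for a triangle, the face $\tau=0$.

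At a Morse vertex the generators are the critical points $a$ and their $\Pi$-translates, with $\mu(a)=\operatorname{ind}a-n$. Then $M(a,q)$ consists of a trajectory $u$ and a point of the compactified unstable manifold $\ov W(a)$ lying over $u(z_-)$. The spaces $\ov W(a)$ and the Morse trajectory spaces $M(a,a')$ are compact manifolds with corners \cite{Weh12}. The faces of $\ov W(a)$ are the products $M(a,a')\times\ov W(a')$.

\subsection{Auxiliary operators}\label{sub:aux}

At a vertex, choose a unitary trivialization of $TX\to S^1\times X$ near the graph of each orbit $x$. Choose a unitary connection $\nabla$ which is trivial there, and cutoffs $\chi_x$ supported there and equal to $1$ near the graph. Let $i\partial_t+A_x(t)$ be the asymptotic operator of $x$. On $TX\oplus\mb C^n$ put
\[
\mathsf B^\theta=-\pi\,\mathrm{Id}+\sum_x\chi_x\,\mathrm{rot}_\theta\begin{pmatrix}A_x+\pi&0\\0&0\end{pmatrix}\mathrm{rot}_\theta^{-1},\qquad\theta\in[0,1],
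\]
where $\mathrm{rot}_\theta$ rotates the two summands through the angle $\theta\pi/2$. On edges and triangles we extend $\nabla$ and $\mathsf B^\theta$ as part of the Floer data, with $\mathsf B^\theta=0$ near the origin of a cap. We keep two properties:
\begin{itemize}
\item $\mathsf B^0$ is block diagonal, and its second block is a real function of $s$ times the identity;
\item $\mathsf B^1$ is block diagonal, and its first block is complex linear.
\end{itemize}
For a trajectory $u$, define operators on $u^*TX\oplus\mb C^n$ by
\[
D_u^\theta\xi=(\nabla\xi+\mathsf B^\theta\xi\,ds)^{0,1}.
\]
Their asymptotic operators are conjugate to $(i\partial_t+A_x)\oplus(i\partial_t-\pi)$, so they are Fredholm. The second block $D'$ of $D_u^0$ is invertible, by Fourier expansion on the chain and because holomorphic functions on trees are constant. For $\theta\in[-1,0]$, let $D_u^\theta$ be the straight path from $D_u^{-1}=D_u\oplus D'$ to $D_u^0$. On a trivial cylinder with $s$-independent data, every $D_u^\theta$ is invertible.

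\subsection{Weights}

A {\bf weight} on a vertex is a Hermitian line bundle with connection on $S^1\times X$, with a parallel unit section near the graphs of the orbits. A weight on an edge or triangle is a Hermitian line bundle with connection on $\mb R\times S^1\times X$ (depending on $\tau$, and extending over the origin of a cap) which interpolates between weights on the vertices as the Floer data do.

A weight pulls back to a holomorphic line bundle $L_u$ on the domain of a trajectory. It is trivialized at the ends of the chain components. We always require weights to be {\bf positive}:
\begin{itemize}
\item for some $c>0$, the degree of $L_u$ on each component is at least $c$ times the energy of that component;
\item a chain component of degree zero is a trivial cylinder, on which all data are independent of $s$.
\end{itemize}

\begin{lemma}\label{lem:weight}
Every simplex has a positive weight.
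\end{lemma}

\begin{proof}
Consider first a vertex. Let $G\subset S^1\times X$ be the union of the graphs of the orbits, and let $\alpha$ be a closed $2$-form vanishing on a neighborhood of $G$. By Arzel\`a--Ascoli there is $\epsilon>0$ such that a contractible loop $y$ with $\|\dot y-X_H\|_{L^2}<\epsilon$ has its graph in this neighborhood. On a Floer cylinder the integrand of $\int(t,u)^*\alpha$ is bounded by $C(|\partial_su|^2+|\partial_su|)$. It vanishes on the circles where $\|\partial_su\|_{L^2(S^1)}<\epsilon$, and on the other circles $\|\partial_su\|_{L^1}\le\epsilon^{-1}\|\partial_su\|_{L^2}^2$. Hence
\begin{equation}\label{eq:weight}
\Big|\int(t,u)^*\alpha\Big|\le C_\alpha\En(u).
\end{equation}
The same holds for spheres. The form $\omega+dH\wedge dt$ defines a class in $H^2(S^1\times X,G;\mb R)$ whose value on each component is its energy. Apply \eqref{eq:weight} to a basis of this space. Every nearby class then has value at least $\En/2$. A multiple of a nearby rational class is the Chern class of a weight.

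For an edge or triangle, choose the rational classes at the vertices so that all have the same image in $H^2(S^1\times X)$, namely a rational class near $[\omega]$. Take a common multiple, and interpolate between the connections on the resulting bundle. The differences from the energy classes are small elements of a fixed finite-dimensional space. A basis of that space is represented by closed forms on $\mb R\times S^1\times X$ which vanish near the orbits outside bounded regions around the anchors. For these forms \eqref{eq:weight} holds on anchored components with $\En+1$ in place of $\En$. So anchored components have degree at least $c\En-C$. Finally, tensor with a bundle pulled back from the cylinder, of degree greater than $C$ at each anchor (twice this degree on the edge $02$).
\end{proof}

A {\bf list} is a finite nonempty set of weights whose restrictions to each Floer vertex are distinct. A {\bf weighted simplex} is a simplex with a list. An {\bf identity edge} is a constant edge whose weights are independent of $s$.

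\subsection{Analytic input}\label{sub:analysis}

We quote the following standard facts. See \cite[\S10, Appendices B and C]{Par16}, \cite[Chapter 10]{MS12}, \cite{FH93} and \cite{FO99}.

\smallskip\noindent{\bf (Compactness)} Trajectories of bounded energy form a compact metrizable orbispace, which carries a continuous family of domains. Nontrivial trajectories of a vertex have energy bounded below by a positive constant.

\smallskip\noindent{\bf (Linear gluing)} Let $\ell$ be a continuous family of finite rank linear functionals, given by integration against smooth forms supported away from nodes and ends. Then injectivity of $(D_u^\theta,\ell)$ is an open condition in $(u,\theta)$. Where it holds, the cokernels form a vector bundle, and continuous families of forms supported away from nodes and ends give continuous sections. Likewise the spaces $H^0(L_u)$ form a vector bundle, since $H^1(L_u)=0$, and evaluation of its sections is continuous.

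\smallskip\noindent{\bf (Orientations)} The sum of the index of $D_u$ and the virtual tangent space of the space of domains has $\Pi$-invariant coherent orientations. A trivial cylinder on a constant edge is positively oriented. The faces of the spaces of virtual dimension one carry the signs of the identities
\begin{equation}\label{eq:ident}
\df^2=0,\qquad\df\Phi=\Phi\df,\qquad\Phi^{12}\Phi^{01}-\Phi^{02}=\df h+h\df .
\end{equation}

We need nonlinear gluing in the following form. Let $C_x$ be a continuous family of domains over a locally compact metric space, and let $W,G$ be finite-dimensional vector spaces. Suppose we are given
\begin{itemize}
\item linear maps $\lambda_x$ from $W$ to smooth sections of $\Lambda^{0,1}\otimes TX$ over $C_x\times X$;
\item linear maps $\kappa_x:W\to G$ and vectors $\mathsf g_x\in G$;
\item a {\bf probe} $\rho_x(u)=\int_{C_x}\Psi_x(z,u(z))$, where $\Psi_x$ is a smooth $G$-valued $2$-form on $C_x$ depending on a point of $X$.
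\end{itemize}
These depend continuously on $x$, in the $C^\infty$ topology, and the supports of $\lambda$ and $\Psi$ avoid the nodes and ends. Consider the equations
\begin{equation}\label{eq:thick}
\ov\partial u+\lambda_x(e)(\cdot,u)=0,\qquad\rho_x(u)+\kappa_x(e)=\mathsf g_x .
\end{equation}

\begin{prop}[Nonlinear gluing]\label{prop:glue}
Suppose $(u_0,0)$ solves \eqref{eq:thick} at $x_0$, and that the linearization in $(u,e)$ is bijective. Then for $x$ near $x_0$ there is exactly one solution $(u_x,e_x)$ in a fixed Gromov neighborhood of $(u_0,0)$. It depends continuously on $x$.
\end{prop}

\begin{proof}
The first equation alone has surjective linearization. For it, the gluing construction of \cite[Appendix C]{Par16} provides preglued maps $\tilde u_x$, equal to $u_0$ away from the necks, and weighted Sobolev norms, with four properties as $x\to x_0$.
\begin{enumerate}
\item[(i)] The error of $\tilde u_x$ tends to $0$.
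\item[(ii)] The linearizations have uniformly bounded right inverses, and their kernels converge to the kernel at $x_0$.
\item[(iii)] The derivative of the equation is uniformly Lipschitz near $\tilde u_x$.
\item[(iv)] Solutions converge to $(u_0,0)$ in the Gromov topology exactly when their distance from $(\tilde u_x,0)$ in these norms tends to $0$.
\end{enumerate}
The second equation is finite-dimensional and is supported away from the necks, so it also satisfies (i) and (iii). Its linearization is an isomorphism on the kernel at $x_0$. By (ii), the full linearizations have uniformly bounded inverses. The contraction principle and (iv) give existence, uniqueness, and continuity at $x_0$. The same argument at each nearby solution gives continuity there.
\end{proof}

\section{Proof of the Main Theorems}

\subsection{Main statement on counts}

In Part 3 we define {\bf systems} on a weighted simplex. A system restricts to the faces of the simplex. It determines $\Pi$-invariant integers $n_k(p,q)$, $k\ge0$, which vanish unless $M(p,q)$ is nonempty of virtual dimension zero.

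\begin{thma}[Integral counts]\label{thmD}\hfill
\begin{enumerate}
\item {\bf (Identities)} The counts of a system $\mf S$ on a vertex define an approximate complex $C(\mf S)$. A Morse vertex has one system, which gives the Morse complex. A system on an edge defines a morphism in $\App$. A system on a triangle gives $\Phi^{12}\Phi^{01}=\Phi^{02}$ in $\App$.

\item {\bf (Extension)} Systems on any collection of proper faces, agreeing on common vertices, extend to a system on the weighted simplex.

\item {\bf (Enlargement)} If the list is replaced by a larger one, a system $\mf S$ has {\bf enlargements}. These are systems for the larger list with the same $n_k(p,q)$ for each $p,q$ and all large $k$. They restrict to enlargements on the faces, and may be prescribed on the vertices. For a still larger list, every enlargement of $\mf S$ has an enlargement which is again an enlargement of $\mf S$.

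\item {\bf (Normalization)} An identity edge has $n_k(p,p)=1$. For a cap, suppose $M(a,q)$ is a single unbroken point with smooth domain, at which $D_u$ is onto and evaluation at $z_-$ is transverse to $\ov W(a)$. Then $n_k(a,q)=\pm1$ for large $k$.

\item {\bf (Reindexing)} Each system $\mf S$ has a reindexing $\mf S[1]$ with counts $n_{k+1}$. Reindexing commutes with restriction and enlargement.
\end{enumerate}
\end{thma}

We use the same letter for a system on an edge and its morphism. By (4), an identity edge gives a unipotent morphism.

\subsection{Comparison of choices}

\begin{lemma}\label{lem:square}
Let $\mf E:\mf S_0\to\mf S_1$ and $\mf E':\mf S_0'\to\mf S_1'$ be systems on the same weighted edge $\sigma$. Let $\mf I_i:\mf S_i\to\mf S_i'$ be systems on the identity edges. Then $\mf E'\mf I_0=\mf I_1\mf E$. Moreover, an identity edge from a system to itself induces the identity.
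\end{lemma}

\begin{proof}
Choose a system $\mf E'':\mf S_0\to\mf S_1'$ on $\sigma$. The translates of $\sigma$ by $\tau$ form a weighted triangle with edges (identity, $\sigma$, $\sigma$). The constant family forms one with edges ($\sigma$, identity, $\sigma$). Extension over these triangles gives $\mf E'\mf I_0=\mf E''=\mf I_1\mf E$. If $\sigma$ is a cap we set $\mf I_0=\mathrm{Id}$, take $\mf E''=\mf E'$, and use only the second triangle.

For the last claim, put $\mf I:\mf S\to\mf S$ on all three sides of the constant triangle. Then $\mf I^2=\mf I$, and $\mf I$ is invertible.
\end{proof}

Let $\mf S,\mf S'$ be systems on the same vertex, with arbitrary lists. Enlarge both to a common list and join the enlargements by an identity edge. Call the resulting morphism $I(\mf S,\mf S'):C(\mf S)\to C(\mf S')$.

\begin{lemma}\label{lem:I}
$I(\mf S,\mf S')$ is independent of choices, and $I(\mf S',\mf S'')\,I(\mf S,\mf S')=I(\mf S,\mf S'')$.
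\end{lemma}

\begin{proof}
Take two such identity edges. Enlarge them to the union of their lists, so that their ends are still enlargements of $\mf S$ and $\mf S'$. Their two sources are joined by an enlargement of an identity edge $\mf S\to\mf S$, which induces the identity. The same holds for their targets. Now Lemma \ref{lem:square} shows that the two morphisms agree. For the formula, enlarge all three systems to a common list and fill in the constant triangle.
\end{proof}

Now let $\mf S_0,\mf S_1$ be systems on two vertices and let $\sigma$ be an edge between them. Choose any list on $\sigma$ and any system $\mf E:\mf S_0'\to\mf S_1'$ on it. Put
\[
F(\mf S_0,\mf S_1)=I(\mf S_1',\mf S_1)\circ\mf E\circ I(\mf S_0,\mf S_0').
\]
At a Morse vertex $I$ means the identity.

\begin{lemma}\label{lem:F}
$F$ is independent of $\mf E$ and $\sigma$, is compatible with composition, and equals $I$ when the two vertices coincide.
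\end{lemma}

\begin{proof}
Fix $\sigma$ and take two choices of $\mf E$. If their lists have disjoint restrictions at each vertex, the union is a list. Enlarge both choices to it and apply Lemmas \ref{lem:square} and \ref{lem:I}. In general, compare each with a third choice whose only weight is a high tensor power of one from Lemma \ref{lem:weight}. So $F=F_\sigma$ depends at most on $\sigma$. For constant $\sigma$ we may use an identity edge, which gives $F_\sigma=I$.

Any three edges which fit together bound a triangle, and that triangle has a weight and a system. Hence $F_{\sigma_{12}}F_{\sigma_{01}}=F_{\sigma_{02}}$. Taking $\sigma_{12}$ constant shows that $F_\sigma$ is independent of $\sigma$.
\end{proof}

\subsection{Proof of Theorems \ref{thmA} and \ref{thmB}}

The choice $\Xi$ consists of auxiliary data, a list, a system $\mf S$, and a unipotent representative of
\[
c=I(\mf S,\mf S[1]):C(\mf S)\to C(\mf S)[1].
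\]
Lemma \ref{lem:limit} gives the differential of $CF_*(H,J,\Xi)$.

Reindexing all choices shows that $F(\mf S_1[1],\mf S_2[1])=F(\mf S_1,\mf S_2)[1]$. By Lemma \ref{lem:F}, $F$ therefore commutes with the morphisms $c$. Lemma \ref{lem:limit} turns it into a chain map $\Phi^{12}$, unique up to homotopy. Lemma \ref{lem:F} gives items (1)--(3) of Theorem \ref{thmB}. Consequently $\Phi^{21}$ is a homotopy inverse of $\Phi^{12}$. This also proves the independence of $\Xi$ in Theorem \ref{thmA}.

For item (4), take the edge $\sigma$ with $H_s=H_1+\beta(s)(H_2-H_1)$, where $\beta$ increases from $0$ to $1$. The energy identity is
\begin{equation}\label{eq:energy}
\mc A_{H_2}(q)=\mc A_{H_1}(p)-\En(u)-\int\partial_sH_s(u)\,ds\,dt .
\end{equation}
It bounds the increase of action by $b=\int\max_X(H_1-H_2)\,dt$. For fixed $\sigma$, the triangles used above to compare choices contain only translates of $\sigma$ or constant edges. So the homotopies showing that $F$ commutes with $c$ also have $\nu\le b$, and the last claim of Lemma \ref{lem:limit} applies. \qed

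\subsection{Proof of Theorem \ref{thmC}}

Apply Lemmas \ref{lem:F} and \ref{lem:limit} with a Morse vertex as source and $c=\mathrm{Id}$ there. This gives $\Phi^{\rm PSS}$, its independence of choices, and its compatibility with continuation maps. By Theorem \ref{thmB}, it remains to show that $F$ is invertible for one target.

Take $J$ independent of $t$ and $H=-\epsilon f$. For small $\epsilon$ the orbits are the critical points of $f$ and are nondegenerate. Use the cap $H_s=\beta(s)H$, with $\beta'\ge0$ supported in $[0,1]$. Give the Morse generator $a$ the action $\epsilon f(a)$, so that source and target are the same filtered module.

Consider a point of $M(a,q)$. Let $u$ be its anchored component together with its trees, let $\En=\En(u)$, and put $x=u(z_-)$ and $\eta=f(a)-f(x)\ge0$. By \eqref{eq:energy},
\begin{equation}\label{eq:pss1}
\mc A_H(q)\le\epsilon\int\beta'(s)f(u)\,ds\,dt-\En ,
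\end{equation}
with strict inequality if there are further chain components. We claim that for small $\epsilon$
\begin{equation}\label{eq:pss2}
\mc A_H(q)\le\epsilon f(a)-\tfrac12(\epsilon\eta+\En).
\end{equation}
Fix a small $\hbar>0$ depending only on $J$. If $\En\ge\hbar$, the claim follows from \eqref{eq:pss1} once $3\epsilon(\max f-\min f)\le\hbar$.

If $\En<\hbar$ there are no spheres. The mean value inequality on the disc $s\le0$ gives $\operatorname{dist}(u(-1,t),x)\le C\sqrt\En$. Since $\int|\partial_su|^2\le\En$, it follows that $\int_{S^1}\operatorname{dist}(u(s,t),x)^2dt\le C\En$ for $s\in[0,1]$. On $\ov W(a)$ we have $|df(x)|^2\le C\eta$, by nondegeneracy near $a$ and because $\eta$ is bounded below elsewhere. Taylor's formula gives
\[
\int\beta'f(u)\le f(x)+C\sqrt{\eta\En}+C\En\le f(a)-\tfrac12\eta+C'\En .
\]
The constants are independent of $\epsilon$, so \eqref{eq:pss2} follows.

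Thus $\mc A_H(q)<\epsilon f(a)$, except for the constant solution at $a$. There the linearization is $\partial_s+J\partial_t+\epsilon\beta\operatorname{Hess}f$. For small $\epsilon$ it is invertible on sections of mean zero in $t$. On $t$-independent sections it is onto, and evaluation at $z_-$ identifies its kernel with the positive eigenspace of the Hessian. This space is complementary to $T_a\ov W(a)$, on which the Hessian is negative definite. By Theorem \ref{thmD}(4), $n_k(a,a)=\pm1$ for large $k$.

By compactness, all other entries lower the action by at least a fixed amount. So the morphism of this cap is a diagonal matrix of signs times a unipotent sequence, and is invertible. \qed

\part{THE CONSTRUCTION OF SYSTEMS}

Fix a weighted simplex. We write the construction for a single weight. With several weights the degree is a vector, $\mb P^N$ is replaced by a product, and each weight has its own coordinates. In Subsections \ref{sub:probe} and \ref{sub:obs} any one weight of positive total degree then suffices.

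\section{The Orbifolds of Domains}\label{sec:domains}

For $d,N\ge0$, let $B_d$ be the space of pairs $(C,\varphi)$ with finite automorphism group, where $C$ is a domain and $\varphi=[f_0:\dots:f_N]:C\to\mb P^N$ is holomorphic of degree $d$. We require that $\varphi(z_+)=[1:0:\dots:0]$ and that $f_0\ne0$ at the ends of all chain components. The origin of a cap is not regarded as an end.

\begin{lemma}
$B_d$ is a tame orbifold.
\end{lemma}

\begin{proof}
Record an anchor at $s=s_i$ by the degree one map $\zeta_i=e^{2\pi(s-s_i+it)}:C\to\mb P^1$. Forgetting the angular coordinates on the chain then maps $B_d$ to the space $\mc Z$ of two-pointed genus zero stable maps to $(\mb P^1)^{\dim\Delta}\times\mb P^N$ with $\zeta_i(z_-)=0$, $\zeta_i(z_+)=\infty$ and $\varphi(z_+)$ fixed. By \cite{FP97} and homogeneity of the target, $\mc Z$ is a complex orbifold, and the smoothing parameters of the nodes are part of a coordinate system.

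The space $B_d$ is obtained from $\mc Z$ as follows. Pass to polar coordinates in the smoothing parameters of the breaking nodes. If there is no anchor, add an angle at $z_+$. If there are two, require $\zeta_2/\zeta_1=e^{-2\pi\tau}$ with $\tau\in[0,\infty]$. This ratio is a coordinate when the anchors lie on one component. Otherwise it is a monomial in suitably chosen smoothing parameters.

The automorphism group $\Gamma$ of a point of $B_d$ acts trivially on the chain, so it fixes all these quantities. Complete them to an equivariant holomorphic coordinate system on $\mc Z$, and let $V$ be the space of the remaining coordinates. This gives a model $R\times V$. Its admissible functions are generated by invariant continuous functions and holomorphic functions on $\mc Z$, by Lemma \ref{lem:interp}. That description is independent of the chart. Smooth domains are dense and have no automorphisms, so the orbifold is effective.
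\end{proof}

Let $\mc V\to B_d$ be the rank $d$ bundle with fiber $H^0(C,\varphi^*\mc O(1))/\mb Cf_0$. It is pulled back from a holomorphic bundle near the image of $B_d$ in $\mc Z$. We record three properties.

\smallskip\noindent{\bf (New coordinates)} When $N$ is increased by one, the locus where $f_0,\dots,f_N$ have no common zero is open. It is the total space of $\mc V$ over the old $B_d$, with fiber coordinate $f_{N+1}$.

\smallskip\noindent{\bf (Faces)} The translations $f_i\mapsto f_i+a_if_0$ act simply transitively on the affine chart $\{f_0\ne0\}$. Given $(C_1,\varphi_1)$ and $(C_2,\varphi_2)$, translate $\varphi_1$ so that its value at $z_+$ is $\varphi_2(z_-)$, and join the curves. This identifies each breaking face of $B_d$ with a product $B_{d_1}\times B_{d_2}$, as tame orbifolds. Restriction of sections identifies $\mc V$ with $\mc V_1\oplus\mc V_2$ there, since $f_0\ne0$ at the node. These identifications are associative and commute with adding coordinates. The face $\tau=0$ of a triangle is the space $B_d$ of the edge $02$.

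\smallskip\noindent{\bf (Fibers)} For a fixed domain $C$ and fixed degrees on its components, the maps $\varphi$ form a complex manifold $F_C$. Recording the variation of $f_0$ gives an exact sequence
\begin{equation}\label{eq:TF}
0\to\mc V^N\to TF_C\to\mc V\to0,
\end{equation}
which is compatible with the previous two properties.

\smallskip
The ambient orbifold $Y_d$ of our charts is the total space of
\[
\mc G=\mc V^{N'}\oplus(\mb C^d)^{N''}\to B_d .
\]
Using $\mb C^{d_1}\oplus\mb C^{d_2}=\mb C^d$, its faces are again products. Increasing $N$, $N'$ or $N''$ is called {\bf adding a coordinate}.

\begin{lemma}\label{lem:enough}
Let $(C,\varphi)\in B_d$ with $d>0$ have automorphism group $\Gamma$. Let $z$ be a generic point of a chain component or of a component on which $\varphi$ is nonconstant. Then $\mc V_{(C,\varphi)}$ contains a vector $\varsigma$ fixed by $\Gamma_z$ whose translates under $\Gamma/\Gamma_z$ are linearly independent.
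\end{lemma}

\begin{proof}
If $z$ is on the chain, take a coordinate $f_i$ which is nonzero in $\mc V$. Otherwise $z$ lies on a sphere $\Sigma$ in a tree. The subgroup preserving $\Sigma$ acts on it through a cyclic group, of order $m$ say. Since $\varphi|_\Sigma$ factors through the quotient, its degree is at least $m$. So there is a section on $\Sigma$ which is nonzero at $z$, and vanishes at the other $m-1$ points of $\Gamma z\cap\Sigma$ and at the node leading toward the chain.

Extend it over the components beyond $\Sigma$, which have nonnegative degree, and by zero elsewhere. No translate of $\Sigma$ lies beyond $\Sigma$, so $z$ is the only point of $\Gamma z$ at which the section is nonzero. Average over $\Gamma_z$. The translates are independent and vanish on the chain, so they remain independent modulo $f_0$.
\end{proof}

\section{Kuranishi Charts}\label{sec:charts}

Let $M=M_d$ be the space of all trajectories $u$ with $\deg L_u=d$. We ignore cappings and, until Subsection \ref{sub:morse}, the unstable manifolds. By positivity $M$ is compact. Since we ignore cappings, everything below is $\Pi$-invariant.

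\subsection{The induction}

Each kind of datum below is defined on $M$, or is a germ along its image. It has a product operation, and an extension when a coordinate is added. Unless we say otherwise, the extension is by pullback, with value zero in the new coordinate. These operations are associative and commute with each other.

The data are {\bf coherent} if on every breaking face they are the product of the data of the two factors, after adding coordinates to these, and on the face $\tau=0$ they are the data of the edge $02$. We argue by induction on $\dim\Delta$ and then on $d$. The earlier choices agree on intersections of faces, so they prescribe each datum over the boundary. Our task is to extend it, adding finitely many coordinates if necessary. Earlier choices are never changed.

We often use the following remark. Suppose a datum is a section of a bundle of vector spaces, subject to a convex condition which can be met locally. Then it extends from a closed set, by Tietze's theorem, averaging over isotropy groups, and a partition of unity. Also, vector bundles extend from closed sets to neighborhoods, since an effective orbifold is a quotient of its frame bundle \cite{Seg68}.

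If $d=0$, then $M$ consists of trivial cylinders on constant edges or triangles. We take one copy of $B_0$ for each orbit, with zero obstruction bundle. From now on $d>0$.

\subsection{Framings}\label{sub:frame}

We choose continuous sections $f_0,\dots,f_N$ of the bundle $H^0(L_u)$ over $M$, with $f_0(z_+)=1$ and $f_i(z_+)=0$ for $i>0$, which define a map
\[
\varphi:M\to B_d,\qquad u\mapsto(C_u,\varphi_u).
\]
Being sections over an orbispace, they are invariant under $\operatorname{Aut}(u)$.

Except for caps, the datum includes a continuous logarithm $\ell$ of the number $f_0(z_-)$. It must vanish on the closed set $M^0$ where the whole chain has degree zero. This makes sense, because on $M^0$ the chain consists of trivial cylinders and so $f_0(z_-)=1$. For a product, the maps $\varphi$ are joined as in Section \ref{sec:domains} and the logarithms are added.

Extend $\ell$ from $\partial M$ to $M$, with $\ell=0$ on $M^0$. Then extend $f_0$ subject to the convex conditions
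\[
f_0(z_+)=1,\qquad|e^{-\ell}f_0(z_-)-1|<1 .
\]
They can be met near $\partial M$ and $M^0$. At any other point the chain is a single component of positive degree, so both values can be prescribed. Replace $\ell$ by $\ell+\operatorname{Log}(e^{-\ell}f_0(z_-))$. For caps we impose only $f_0(z_+)=1$.

Extend the other $f_i$ arbitrarily, keeping $f_i(z_+)=0$. The sections have no common zero for $u$ near $\partial M$. For any $u$, the bundle $L_u$ descends to the genus zero curve $C_u/\operatorname{Aut}(u)$ with nonnegative degrees, so it is generated by invariant sections. Extend these locally, subtract multiples of $f_0$ so that they vanish at $z_+$, and cut them off away from $\partial M$. Finitely many such new coordinates remove all common zeros.

By positivity, $\varphi_u$ is nonconstant on every component which would otherwise be unstable. Hence $(C_u,\varphi_u)\in B_d$.

\subsection{Probes}\label{sub:probe}

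Next we choose a probe $\rho_b(u)\in\mc V_b^{N'}$, defined for $b\in B_d$ near $\varphi(M)$ and for maps $u:C_b\to X$. We require:
\begin{enumerate}
\item[(a)] $(D_u,d\rho)$ is injective for every $u\in M$;
\item[(b)] if $u,u'$ are trajectories on $C_b$ with the same final orbit, $\varphi(u)=\varphi(u')=b$ and $\rho_b(u)=\rho_b(u')$, then $u=u'$.
\end{enumerate}
On a face, (a) holds by induction. So does (b), applied to the last factor and then to the first. Extend the probe from the boundary.

Lemma \ref{lem:enough} supplies further probes near any interior $b$. Take a function $\chi$ on $X$ and a bump form $\beta$ near $z$, invariant under $\Gamma_z$, and form
\[
u\mapsto\sum_{\gamma\in\Gamma/\Gamma_z}\Big(\int\beta\cdot\chi(u\circ\gamma)\Big)\gamma\varsigma .
\]
Extend this equivariantly to nearby $b$ and cut it off away from the boundary. On the components not covered by Lemma \ref{lem:enough}, trajectories and elements of $\ker D_u$ are constant, so they are determined by their values elsewhere. Hence these probes detect any nonzero element of $\ker D_u$, and separate any two distinct trajectories over $b$.

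Condition (a) is open and holds on $\partial M$, so finitely many new coordinates achieve it everywhere. The triples $(b,u,u')$ with the same final orbit and $\varphi(u)=\varphi(u')=b$ form a compact orbispace. Given (a), choose $\lambda,\kappa$ spanning a complement to the image of $(D_u,d\rho)$. Uniqueness in Proposition \ref{prop:glue} then proves (b) near the diagonal $u=u'$. So the triples violating (b) form a compact set which avoids the boundary. Finitely many more coordinates remove it.

From now on we take a separate copy of $Y_d$ for each final orbit. Define
\[
\iota:M\to Y_d,\qquad\iota(u)=\big(\varphi(u),\rho_{\varphi(u)}(u)\big).
\]
By (b), $\iota$ is injective. Applying (b) to $u$ and $u\circ\gamma$ shows that it is bijective on isotropy groups. So $\iota$ is an embedding, and we regard $M$ as a subset of $Y_d$. The chart will be a neighborhood $U$ of $M$.

\subsection{The obstruction bundle}\label{sub:obs}

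Let $\mc Q\to M$ be the cokernel of $(D_u,d\rho)$, where $d\rho$ is regarded as a map to $\mc G$. When a coordinate is added to $\mc G$, the bundle $\mc Q$ gains the corresponding summand. We show that $\mc Q$ extends to a tame bundle.

Choose $\mc G$-valued linear functionals $\ell^\theta$ on sections of $u^*TX\oplus\mb C^n$, of the kind allowed in (Linear gluing), depending continuously on $(u,\theta)\in M\times[-1,1]$. We require:
\begin{itemize}
\item $\ell^{-1}$ is $d\rho$ on the first summand and zero on the second;
\item $\ell^1$ maps the first summand complex linearly to $\mc V^{N'}$, and the second to $(\mb C^d)^{N''}$;
\item $(D_u^\theta,\ell^\theta)$ is injective.
\end{itemize}
The first two conditions are convex, so the boundary values extend. The third then holds near $\partial M\times[-1,1]$ and near $M\times\{-1\}$. Elsewhere we achieve it by adding coordinates, using the linear version of the probes above. At $\theta=1$ we use complex linear functionals on the first summand. Kernel elements in the second summand are constant on trees, so functionals supported on the chain detect them. These functionals are invariant, and we give them values in $\mb C^d$.

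The cokernels $\mc Q^\theta$ form a bundle over $M\times[-1,1]$. Since $D'$ is invertible, $\mc Q^{-1}=\mc Q$. At the other end,
\[
\mc Q^1=\mc Q_1\oplus\mc Q_0,
\]
according to the two blocks. The bundle $\mc Q_1$ is complex. The second block of $D_u^1$ is the standard $\ov\partial$ on the trees, where it is onto even on sections vanishing at the attaching nodes. So every class in $\mc Q_0$ is represented by a form on the chain and a vector in $(\mb C^d)^{N''}$. Hence the isotropy groups act trivially on $\mc Q_0$.

Choose a coherent trivialization of $\mc Q^\theta$ in the $\theta$-direction, equal to the identity on added summands. To extend it, compare the boundary values with any global trivialization. The difference is a path of automorphisms $a_\theta$ with $a_{-1}=\mathrm{Id}$. Extend this path to a neighborhood of $\partial M$, and contract the parameter $\theta$ to $-1$ by a cutoff.

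Now $\mc Q\cong\mc Q_0\oplus\mc Q_1$, and both summands are already given on the boundary of $Y_d$ near $\partial M$. Extend $\mc Q_0$ to a neighborhood of $M$ as a bundle on the coarse space. Extend $\mc Q_1$ as a complex bundle, and give it a tame structure by Lemma \ref{lem:ext}(2). We obtain a coherent tame bundle $E\to U$ with $E|_M=\mc Q$.

\subsection{The Kuranishi section}

Choose a coherent continuous family of linear maps $(\lambda_x,\kappa_x)$ on $E_x$, $x\in U$, as in Subsection \ref{sub:analysis}, with $G=\mc G_x$. We require that along $M$ it be a right inverse of the projection to the cokernel $\mc Q$. This condition is convex. It can be met locally, since forms supported away from nodes and ends span the cokernel. On a summand added to $\mc G$ we take $\lambda=0$ and $\kappa=\mathrm{Id}$.

For $x=(b,\mathsf g)\in U$, consider \eqref{eq:thick} on $C_b$, with the probe $\rho_b$ and $\mathsf g_x=\mathsf g$. At $x=\iota(u)$ the pair $(u,0)$ is a solution with bijective linearization. By Proposition \ref{prop:glue} there is a solution $(u_x,e_x)$ for nearby $x$. Since $\iota$ is an embedding, uniqueness shows that these local solutions agree near $M$ and are equivariant. So $e$ is a continuous section of $E$ near $M$. By uniqueness again, $e$ is coherent. A coordinate added to $\mc G$ stabilizes it, and a coordinate $f_{N+1}$ pulls it back.

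We have $e_x=0$ exactly when $u_x$ is a trajectory. So $e^{-1}(0)$ is identified with
\[
\widetilde M=\{(u,\varphi')\mid u\in M,\ \varphi'\in F_{C_u}\text{ near }\varphi_u\},
\]
by the map $(u,\varphi')\mapsto(b,\rho_b(u))$, where $b=(C_u,\varphi')$. It remains to impose $\varphi'=\varphi_u$.

An {\bf Euler section} at $\varphi_u$ is a holomorphic germ of a section of $\mc V^N\oplus\mc V$ over $F_{C_u}$ which vanishes at $\varphi_u$, and whose derivative there induces the identity on both ends of \eqref{eq:TF}. Its zero is nondegenerate. Euler sections form a convex set, which is nonempty because it contains the coordinate differences $f'_i-f_i$. The product of two Euler sections is an Euler section. When $N$ is increased, we append the tautological section $f_{N+1}$.

Thus we can choose a coherent continuous family of Euler sections over $M$. It is a section $\delta$ of $\mc V^{N+1}$ over $\widetilde M$, with zero set $M$. Extend $\delta$ continuously from $\widetilde M\cup\partial U$ to $U$, and put
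\[
\mc E=E\oplus\mc V^{N+1},\qquad\mc S=(e,\delta).
\]
Then $\mc E$ is tame, $\mc S$ is continuous, and $\mc S^{-1}(0)=M$. Adding a coordinate of any kind stabilizes $(U,\mc E,\mc S)$, and each breaking face is a product of stabilized charts.

Along $M$ we have $\mc Q=\mc G-\operatorname{Ind}D_u$. By \eqref{eq:TF}, the virtual bundle $TU-\mc E$ is therefore the one in (Orientations), up to adding and subtracting the same complex bundles. This gives the expected virtual dimension and coherent orientations.

\subsection{Unstable manifolds}\label{sub:morse}

If vertex $0$ is a Morse vertex, the map $x\mapsto u_x(z_-)$ is continuous, and on a breaking face it depends only on the first factor. For a critical point $a$, take a neighborhood of the incidence locus in $\ov W(a)\times U$. Add the pullback of $TX$ to the real summand of $\mc E$. Add the component
\[
\exp^{-1}_{w}\big(u_x(z_-)\big),\qquad w\in\ov W(a),
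\]
to $\mc S$, writing $w$ also for its image in $X$. The new faces are the products of $M(a,a')$, with zero obstruction bundle, and the chart for $a'$.

\smallskip
Each $M(p,q)$ has bounded energy, so it meets only finitely many degrees. Its chart is the disjoint union of the corresponding open and closed pieces of the charts just constructed.

\section{Perturbations---Proof of Theorem \ref{thmD}}

\subsection{Definition of systems}

A {\bf system} consists of the data of Section \ref{sec:charts} and, on each chart, a sequence of admissible sections $\mc S_k$. These are defined on a neighborhood of $M$ independent of $k$ and converge uniformly to $\mc S$. For large $k$ they are good, and on the faces they are the products of the stabilized sections of the factors.

Such sections exist by the same induction. Consider a chart of virtual dimension at most one. On a breaking face, the virtual dimensions of the two factors add up to $\vdim-1$. If one of them is negative, the prescribed section has no essential zeros on that face, by Lemma \ref{lem:stab}. Otherwise $\vdim=1$ and both factors have virtual dimension zero. Then Lemma \ref{lem:stab} shows that the essential zeros are free and avoid the corners. The face $\tau=0$ is treated in the same way, with a single factor.

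So the hypothesis of Proposition \ref{prop:good} holds on a small compact neighborhood $\mc N$ of $M$. It extends $\mc S_k$ to a good section, with an error tending to $0$. In virtual dimension at least two we use Lemma \ref{lem:ext}(1) alone. The whole induction leaves given data on faces of $\Delta$ unchanged, which proves item (2).

\subsection{Identities and reindexing}

For large $k$, the zeros of $\mc S_k$ lie in any given neighborhood of $M$. If $M(p,q)$ has virtual dimension zero, then $Z(\mc S_k)$ is compact, free and interior, and we set
\[
n_k(p,q)=\#\mc S_k .
\]
For the finitely many $k$ for which this is undefined, set $n_k(p,q)=0$.

In virtual dimension one, \eqref{eq:stokes}, Lemma \ref{lem:stab} and multiplicativity give the $(p,q)$-entry of the relevant identity in \eqref{eq:ident}, for all large $k$. Below each energy bound there are only finitely many pairs $(p,q)$ modulo $\Pi$ with $M(p,q)\ne\emptyset$. So the errors in \eqref{eq:ident} form null sequences. The energy identity shows that the sequences of maps are bounded, and that $\sup\nu(\df_k)<0$. This proves item (1).

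Replacing $\mc S_k$ by $\mc S_{k+1}$ defines $\mf S[1]$ and proves item (5).

\subsection{Enlargement}

Consider one new weight, and mark its objects by a prime. Choose coherent framings $\varphi'$ for it as in Subsection \ref{sub:frame}, and add no $\mc G$-coordinates for it. Near the image of $M$, forgetting $\varphi'$ is a projection $\pi:U'\to U$ with fibers $F'_C$. It is induced by a holomorphic submersion of spaces of stable maps, so it has the local form required in Lemma \ref{lem:stab}(2).

Pull back the probes, the bundle $\mc E$ and all the other data by $\pi$. Choose a coherent family of Euler sections at $\varphi'_u$ over $M$, and pull it back to $\widetilde M$. Extend it to a coherent continuous family $\delta'$, parametrized by $U$, of holomorphic sections on the fibers of $\pi$. Then $\pi^*\mc S\oplus\delta'$ is a Kuranishi section of the kind constructed in Section \ref{sec:charts}. After shrinking, $\delta'$ has exactly one zero in each fiber, and it is nondegenerate.

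Approximate $\delta'$ uniformly by coherent sections $\delta'_k$ of the form \eqref{eq:fibadm}. The proof of Lemma \ref{lem:ext}(1) applies with $w$ as a holomorphic parameter: near an interior point $x_0$ we use $h(v,w)=\delta'(x_0,w)$. For large $k$, Rouch\'e's theorem shows that $\delta_k'$ also has exactly one zero in each fiber, and that it is nondegenerate. By Lemma \ref{lem:stab}(2), the admissible section $\pi^*\mc S_k\oplus\delta'_k$ is good and has the same Euler number as $\mc S_k$.

This defines an enlargement by one weight. For several new weights, make these choices for each of them over $U$ and take the fiber product. All choices are made by the usual induction, so they may be prescribed on the vertices. Choices made over $U$ for a further weight pull back to $U'$. They give an enlargement of both $\mf S$ and its given enlargement. This proves item (3).

\subsection{Normalization}

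For an identity edge, $M(p,p)$ is one trivial cylinder, of degree zero. Its chart is a positively oriented point, so $n_k(p,p)=1$.

For a cap as in item (4), the point is free and the domain has no deformations. For large $k$, the count is the local degree of $\mc S$. For fixed $b$, the ordinary implicit function theorem shows that $\mathsf g\mapsto e_{(b,\mathsf g)}$ is $C^1$, with derivative depending continuously on $b$. At the given point this derivative is the projection $\mc G\to\mc Q$, which is onto because $D_u$ is. So we may compute the degree on $\widetilde M\times\ov W(a)$.

There $\delta$ has a nondegenerate zero on each fiber $F_C$. This reduces the degree to that of the incidence condition on the manifold of solutions times $\ov W(a)$. That condition is transverse, so the degree is $\pm1$. This proves item (4) and completes the proof of Theorem \ref{thmD}. \qed

\end{document}
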